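\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{{\rm U}}
\newcommand{\LB}{{\rm LB}}
\newcommand{\ms}{\mathscr}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Explicit deformation of LeBrun's metrics]{An explicit deformation of LeBrun's ALE metrics with negative mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Honda proved that LeBrun's scalar-flat K\"ahler metric on $\ms O(-n)$ deforms to $\U(1)$-invariant ALE metrics of the same kind on affine surfaces. We give an elementary proof by writing down a K\"ahler potential for such a family, in terms of two integrals on flat $\CC^2$.
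\end{abstract}
\maketitle

\section{Introduction}
The total space of $\ms O(-n)\to\CP^1$ carries an asymptotically locally Euclidean (ALE) scalar-flat K\"ahler metric, found by C.\,LeBrun \cite{LB88}. Away from the zero section it is
\begin{equation}\label{gLB}
g_{\LB}=\frac{dR^2}{A}+R^2(\sigma_1^2+\sigma_2^2+A\sigma_3^2),\qquad
A=\Big(1-\frac1{R^2}\Big)\Big(1+\frac{n-1}{R^2}\Big),
\end{equation}
where $R>1$ and the $\sigma_i$ are the usual left-invariant orthonormal coframe of $S^3$. Like every scalar-flat K\"ahler metric in dimension four, it is anti-self-dual (ASD). J.\,Viaclovsky \cite{V} asked about its scalar-flat K\"ahler deformations, and N.\,Honda \cite[Theorem 1.2]{H13} produced a one-parameter family of them. The aim of this article is a direct proof of Honda's theorem, in the following form.

\begin{theorem}\label{main}
Let $n\ge3$. The $4$-manifold $\ms O(-n)$ admits a smooth family $\{(J_t,g_t)\}_{t\in\RR}$ of complex structures and ALE, ASD K\"ahler metrics with these properties:
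\begin{enumerate}
\item[\rm(i)] $J_0$ is the standard complex structure and $g_0=g_{\LB}$.
\item[\rm(ii)] For $t\ne0$, the metric $g_t$ is not conformal to $g_{\LB}$, even after a diffeomorphism. The surface $(\ms O(-n),J_t)$ is biholomorphic to an affine surface in $\CC^{n+1}$, and $\U(1)$ acts on it non-trivially by holomorphic isometries of $g_t$.
\end{enumerate}
\end{theorem}

Two methods of proof were available. Honda deforms the singular twistor space of the compactified metric together with a divisor, and then recovers the K\"ahler structure by Pontecorvo's theorem \cite{P}. In \cite{H14} he extended the result to all affine bundles of negative degree over $\CP^1$. Han and Viaclovsky \cite{HV} treated arbitrary scalar-flat K\"ahler ALE surfaces, using Kuranishi theory and the implicit function theorem in weighted H\"older spaces. Both methods are perturbative and give no formula for the metric.

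Here no deformation theory is needed, and no existence theorem for a differential equation. The K\"ahler potential is given by \eqref{f} and \eqref{H} below, in the coordinates \eqref{Psi}, for every real $t$. The verification uses calculus, one residue, the maximum principle and the standard estimates for harmonic functions. We do not recover the more general theorems of \cite{H14,HV}, nor the description of the ASD moduli space in \cite[Theorem 1.1]{H13}.

The construction has the following origin, which the proof does not use. LeBrun's ansatz \cite{LB91} builds a $\U(1)$-invariant scalar-flat K\"ahler metric from a solution of the Toda equation and a monopole, that is, a solution of its linearization. The invariant pencil of divisors in \cite{H13}, combined with Calderbank's work \cite{C}, suggests that the Toda solution here is an axially symmetric one, of the type studied by Ward \cite{W}. We take the Toda solution of \emph{flat} $\CC^2$ with the circle action of weights $(1,1-n)$, and add one point source to the monopole. A source on the axis gives $g_{\LB}$. We move it off the axis, as one moves a centre of a Gibbons--Hawking metric \cite{GH}. Upstairs in $\CC^2$ the source is a circle, and its field can be written as an integral.

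In Section \ref{s:pot} we define the potential and study its singularities. In Section \ref{s:met} we construct the metrics and prove the theorem.

\medskip\noindent{\bf Notation.}
We put $m=n-1$. Smoothness always includes smoothness in $t$, while estimates are for fixed $t$. For a radius function $r$, writing $F=O(r^k)$ means that the $j$-th derivatives of $F$ are bounded by a constant times $r^{k-j}$, for all $j\geq0$. A potential $P$ defines the form $\frac i2\partial\bar\partial P$.

\section{The K\"ahler potential}\label{s:pot}
\subsection{The complex surfaces}
Let $M_t$ be obtained from two copies of $\CC^2$, with coordinates $(z,w)$ and $(u,v)$, by the gluing
\begin{equation}\label{glue}
v=1/z,\qquad uv=z^mw-t .
\end{equation}
This is one of the affine bundles of \cite{H14}, and $M_0=\ms O(-n)$. The group $\CC^*$ acts by $\tau\cdot(z,w)=(\tau z,\tau^{-m}w)$ and $\tau\cdot(u,v)=(\tau u,\tau^{-1}v)$. Write $w_0,u_0$ for the fiber coordinates of $M_0$. The formulas
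\begin{equation}\label{diffeo}
w=w_0+\frac{t\bar z^m}{(1+|z|^2)^m},\qquad
u=u_0+\frac tv\Big(\frac1{(1+|v|^2)^m}-1\Big)
\end{equation}
are compatible with \eqref{glue}, and the second is smooth at $v=0$. They define diffeomorphisms $\ms O(-n)\to M_t$ depending smoothly on $t$. We let $J_t$ be the pulled-back complex structure.

\begin{lemma}\label{affine}
If $t\neq0$, then $M_t$ is biholomorphic to the affine surface
\[
\operatorname{rank}\begin{pmatrix}Z_0&\cdots&Z_{m-1}&Z_m-t\\ Z_1&\cdots&Z_m&Z_n\end{pmatrix}\le1
\quad\text{in }\CC^{n+1}.
\]
\end{lemma}
\begin{proof}
Put $Z_j=z^jw=(uv+t)v^{m-j}$ for $0\le j\le m$, and $Z_n=u$. Then all columns lie on the line $(1:z)=(v:1)$. The matrix never vanishes, because both $Z_m$ and $Z_m-t$ occur in it. So a non-zero column determines $(1:z)$, and together with $w=Z_0$ or $u=Z_n$ this gives a holomorphic inverse.
\end{proof}
These surfaces are among Pinkham's smoothings of the cone over the rational normal curve \cite{Pin}.

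\subsection{Two integrals on flat space}
We now work on an auxiliary $\CC^2$, with points $p=(x,y)$ and the action $\tau\cdot p=(\tau x,\tau^{-m}y)$. \emph{Invariant} means invariant under $\U(1)\subset\CC^*$. Put
\begin{gather*}
\zeta=x^my,\qquad \mu=|x|^2-m|y|^2,\qquad \kappa=|x|^2+m^2|y|^2,\\
D=x\partial_x-my\partial_y,\qquad \Delta=\partial_x\partial_{\bar x}+\partial_y\partial_{\bar y}.
\end{gather*}
An invariant function $F$ satisfies $DF=\bar DF=\frac12\frac d{ds}F(e^s\cdot p)|_{s=0}$. In particular $D$ acts on invariant functions as a real operator.

The curve $\gamma(\tau)=(\alpha,\beta)=(\tau,t\tau^{-m})$ contains the circle $\Gamma=\gamma(|\tau|=1)$, which bounds the half-curve $C_+=\gamma(|\tau|\ge1)$. On $\Gamma$ the function $\mu$ equals $\mu_0:=1-mt^2$. Define functions of $(p,\tau)$ by
\begin{gather*}
(X,Y)=p-\gamma(\tau),\qquad Q=|X|^2+|Y|^2,\qquad c=|\alpha|^2+m^2|\beta|^2,\\
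\nu_1=x\bar\alpha+m^2y\bar\beta,\qquad \nu_2=\alpha\bar X+\beta\bar Y,\qquad \nu=\nu_1+m\nu_2 .
\end{gather*}
Write $\tau=e^{\rho+i\theta}$, and let $\av{\,\cdot\,}$ denote the mean over $|\tau|=1$. The two integrals are
\begin{align}
f&=-\frac1\pi\int_0^\infty\!\!\int_0^{2\pi}\Big(\frac cQ-1\Big)\,d\theta\,d\rho,\label{f}\\
H&=n|p|^2+\re\av{(\nu+c)\log Q},\qquad\text{and we put}\quad P=H-\mu_0f.\label{H}
\end{align}
The first integrand decays like $e^{-\rho}$, as do its derivatives in $p$ and $t$. So $f$ is smooth off $C_+$, and it is harmonic because $1/Q$ is. It is a normalized Newtonian potential of $C_+$. The functions $H$ and
\[
\varphi:=n+\re\av{\nu/Q}
\]
are smooth off $\Gamma$. All these functions are invariant.

\begin{proposition}\label{ident}
We have $\varphi\ge1$, and off $C_+$,
\[
\Delta f=0,\qquad Df=1-\varphi,\qquad DP=\mu\varphi,\qquad \Delta P=2\varphi .
\]
\end{proposition}
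\begin{proof}
Let $\delta=\tau\partial_\tau=\frac12(\partial_\rho-i\partial_\theta)$. Then $DQ=x\bar X-my\bar Y$ and $\delta Q=-\alpha\bar X+m\beta\bar Y$. Expanding both sides, one finds
\[
c\,DQ+\nu_1\delta Q=m(\beta X-\alpha Y)(m\bar\beta\bar X+\bar\alpha\bar Y)
=-m\big(\nu_2\bar\delta Q+\mu(\gamma)Q\big).
\]
Hence
\begin{equation}\label{key}
c\,DQ+\nu_1\delta Q+m\nu_2\bar\delta Q=-m\mu(\gamma)Q .
\end{equation}
Since $\delta\nu_1=0$ and $\bar\delta\nu_2=-\mu(\gamma)$, this says $c\,DQ/Q^2=\delta(\nu_1/Q)+m\bar\delta(\nu_2/Q)$. We integrate, noting that $\nu/Q\to-m$ as $\rho\to\infty$, and get $Df=-m-\av{\nu/Q}$. As $Df$ is real, so is $\av{\nu/Q}$, and $Df=1-\varphi$.

The functions $\av{\nu_1\log Q}$ and $\av{(m\nu_2+c)\log Q}$ are both invariant. So we may apply $\bar D$ in place of $D$ to the first, and use $\bar D\nu_1=D\nu_2=0$. On $|\tau|=1$ we have $DQ=\bar\delta Q+\mu-\mu_0$ and its conjugate. With \eqref{key} this gives
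\[
DH=n\mu+\re\Big\langle\frac{\nu_1\bar DQ+(m\nu_2+c)DQ}Q\Big\rangle
=n\mu+(\mu-\mu_0)(\varphi-n)-m\mu_0 .
\]
The right side is $\mu\varphi+\mu_0Df$, so $DP=\mu\varphi$. Next,
\[
\Delta\log Q=\frac1Q,\qquad \Delta(\nu_1\log Q)=\frac{2\nu_1-c}Q,\qquad \Delta(\nu_2\log Q)=\frac{2\nu_2}Q ,
\]
so $\Delta P=\Delta H=2\varphi$.

For the inequality, differentiate $1-\varphi=Df=\bar Df$ and use $\Delta f=0$. This yields $\Delta\varphi=-nf_{x\bar x}$ and $\bar x\varphi_{\bar x}+my\varphi_y=-\kappa f_{x\bar x}$. Therefore
\[
\kappa\,\Delta\varphi=n\re(x\varphi_x+my\varphi_y),
\]
and by continuity this holds off $\Gamma$. So the strong minimum principle applies to $\varphi$ on $\CC^2\setminus(\Gamma\cup\{0\})$. Now $\varphi(0)=1$, and $\varphi\to n$ at infinity. Also $\varphi\to+\infty$ at $\Gamma$, because $\av{1/Q}\to\infty$ there and $\nu=c>0$ when $p=\gamma(\tau)$. Hence $\varphi\ge1$.
\end{proof}

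For $t=0$ the integrals are elementary. Let $T$ be the larger root of $T+|x|^2/T=|p|^2+1$. Then
\begin{equation}\label{t0}
e^f=T-|x|^2=\frac{|y|^2}{1-1/T},\qquad H=n(T-1)+(2-n)\log T\qquad(t=0).
\end{equation}
Indeed, put $k=|\tau|^2$ and $S=\big((k+|y|^2-|x|^2)^2+4|x|^2|y|^2\big)^{1/2}$. The $\theta$-mean of $1/Q$ is $1/S$, so $f=-\int_1^\infty(1/S-1/k)\,dk$, and $1/S$ has the primitive $\log(k+|y|^2-|x|^2+S)$. For $H$, note that $Q=T|1-x\bar\tau/T|^2$ on $|\tau|=1$, whence $\av{\log Q}=\log T$ and $\av{x\bar\tau\log Q}=-|x|^2/T$.

\subsection{Behavior near the circle}
Put $f_-=\log|\zeta-t|^2-f$. The next proposition says that the singularities along $\Gamma$ disappear in suitable Hopf coordinates.

\begin{proposition}\label{circle}
There are smooth functions $p(a,b)\in\CC^2$ and $U(a,b)\in\CC^*$ of $(a,b)$ near $0\in\CC^2$, with $p(0,0)=(1,t)$, such that at the point $p(a,b)$:
\begin{enumerate}
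\item[\rm(i)] $\zeta-t=abU$,
\item[\rm(ii)] $h:=f-\log|b^2U|$ extends to a smooth function of $(a,b)$,
\item[\rm(iii)] $H$ extends to a smooth function of $(a,b)$.
\end{enumerate}
Moreover $f_-$ extends to a smooth harmonic function on $\{|x|>1\}$, and both $f$ and $f_-$ tend to $-\infty$ at $\Gamma$.
\end{proposition}
\begin{proof}
Replace $\bar\alpha,\bar\beta$ by $\alpha^*=\tau^{-1}$, $\beta^*=t\tau^m$, and put $(X^*,Y^*)=(\bar x-\alpha^*,\bar y-\beta^*)$. Then $Q$ and $\nu$ become Laurent polynomials $\hat Q=XX^*+YY^*$ and $\hat\nu$ in $\tau$, with the same values on $|\tau|=1$. For $p\in\Gamma$, the only zero of $\hat Q$ on the unit circle is a double one. So for $p\notin\Gamma$ close to $\Gamma$, a fixed thin annulus around the unit circle contains exactly two zeros, $\tau_1$ and $1/\bar\tau_1$. Here $|\tau_1|=e^{-\sigma}<1$, and $\tau_1$ is smooth in $p$.

There is a unique rotation of $p$ by $\U(1)$ after which $\tau_1=e^{-\sigma}$. Write the rotated point as
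\begin{equation}\label{param}
p=(\cosh\sigma,\,t\cosh m\sigma)+k\,\mathbf e+l\,\mathbf e',\qquad k,l\in\CC,
\end{equation}
where $\mathbf e=\sigma^{-1}(\sinh\sigma,-t\sinh m\sigma)$ and $\mathbf e'=\sigma^{-1}(t\sinh m\sigma,\sinh\sigma)$. Thus $\sigma,k,l$ are smooth invariant functions off $\Gamma$. At $\tau=e^{-\sigma}$ we have
\begin{equation}\label{XY}
(X,Y)=(k+\sigma)\mathbf e+l\mathbf e',\qquad (X^*,Y^*)=(\bar k-\sigma)\mathbf e+\bar l\mathbf e' .
\end{equation}
So $\hat Q(e^{-\sigma})=0$ exactly when $k$ is real and $k^2+|l|^2=\sigma^2$, that is, when
\[
\sigma=|a|^2+|b|^2,\qquad k=|a|^2-|b|^2,\qquad l=2ab
\]
for some $(a,b)$. We define $p(a,b)$ by these formulas and \eqref{param}. It is smooth, and its $\U(1)$-orbits fill a neighborhood of $\Gamma$.

(i) By \eqref{param}, $\zeta-t$ is a polynomial in $k,l$ with coefficients smooth in $\sigma$. It vanishes for $(k,l)=(\pm\sigma,0)$, where $p=\gamma(e^{\pm\sigma})$. Its terms without $l$ therefore form a multiple of $\sigma^2-k^2=l\bar l$. Hence $\zeta-t=abU$, where $U$ is smooth in $(\sigma,k,l)$ and $U(0)=2(1+m^2t^2)\neq0$. In particular $C_+$ is given by $b=0$.

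(ii) Regard $h$ as a smooth invariant function of $p\notin C_+$. We show that it extends smoothly as a function of $p$. Where $\zeta\ne t$, define $\lambda(p)$ by
\begin{equation}\label{lambda}
X=\lambda Y^*,\qquad Y=-\lambda X^*\qquad\text{at }\tau=\tau_1 .
\end{equation}
(This is the Euclidean form of the shear-free congruence of a world line; cf.\ \cite{BW}.) By \eqref{XY}, $\lambda=a/\bar b$ at $p(a,b)$, and $\lambda$ has weight $1-m$ under $\U(1)$. Hence $h=f+\log|\lambda|-\log|\zeta-t|$, and with $\Lambda=D\log\lambda$ we have
\[
Dh=Df+\re\Lambda+\tfrac12(m-1).
\]
Put $\chi=D\log\tau_1$. Applying $D$ to \eqref{lambda} gives
\[
x=\Lambda X+\chi(\alpha-m\lambda\beta^*),\qquad -my=\Lambda Y-\chi(m\beta+\lambda\alpha^*).
\]
Eliminating $\chi$, we get
\[
x(m\beta+\lambda\alpha^*)-my(\alpha-m\lambda\beta^*)
=\Lambda\big[X(m\beta+\lambda\alpha^*)+Y(\alpha-m\lambda\beta^*)\big].
\]
By \eqref{lambda} and $\beta x-\alpha y=\beta X-\alpha Y$, the left side is $\lambda\hat\nu$ and the bracket is $\lambda\,\delta\hat Q$. So $\Lambda$ is the residue of $\hat\nu\,d\tau/(\tau\hat Q)$ at $\tau_1$. Consequently $\av{\nu/Q}-\Lambda$ is an integral over the inner boundary of the annulus, which is smooth across $\Gamma$. Since $Df=-m-\av{\nu/Q}$, the function $Dh$ extends smoothly across $\Gamma$. For a small fixed $s_0>0$ and $\zeta\ne t$,
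\[
h(p)=h(e^{-s_0}\cdot p)+2\int_{-s_0}^0(Dh)(e^s\cdot p)\,ds .
\]
For $p$ near $\Gamma$ the point $e^{-s_0}\cdot p$ stays away from $C_+$. So the right side is the required extension.

(iii) Dividing $\hat Q$ by $(\tau-e^{-\sigma})(\tau^{-1}-e^{-\sigma})$, we can write $Q=|\tau-e^{-\sigma}|^2Q_1$ on the unit circle, where $Q_1$ is smooth in $(a,b,\tau)$. It is positive for $a=b=0$, hence for small $(a,b)$. So $\av{(\nu+c)\log Q_1}$ is smooth. Since $\nu+c$ is a trigonometric polynomial, the Fourier series of $\log|\tau-e^{-\sigma}|^2$ shows that $\av{(\nu+c)\log|\tau-e^{-\sigma}|^2}$ is a polynomial in $p,\bar p,t,e^{-\sigma}$.

Finally, $f=\log|b^2U|+h$ and $f_-=\log|a^2U|-h$ tend to $-\infty$ at $\Gamma$. The second formula shows that $f_-$ is smooth near the points of $C_+\setminus\Gamma$ close to $\Gamma$. As $Df_-=\varphi-1$ is smooth off $\Gamma$, integration along $s\mapsto e^s\cdot p$ makes $f_-$ smooth near all of $C_+\setminus\Gamma$. This set is the zero locus of $\zeta-t$ in $\{|x|>1\}$. Harmonicity follows by continuity.
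\end{proof}

\subsection{Behavior at infinity}
Put $\varepsilon_1=f-\log|y|^2$ and $\varepsilon_2=f-\log|y-tx^{-m}|^2=m\log|x|^2-f_-$.

\begin{lemma}\label{infty}
As $|p|\to\infty$, we have $H=n|p|^2+(2-n)\mu_0\log|p|^2+O(1)$. Moreover $\varepsilon_1=O(|p|^{-2})$ on $|x|\le3|y|$, and $\varepsilon_2=O(|p|^{-2})$ on $|y|\le3|x|$.
\end{lemma}
\begin{proof}
The first claim follows from $\log Q=\log|p|^2+O(|p|^{-1})$, $\nu=O(|p|)$ and $\av{\nu+c}=(2-n)\mu_0$.

Far from the origin, $\varepsilon_1$ is harmonic on $|x|<4|y|$ and $\varepsilon_2$ is harmonic on $|y|<4|x|$. By interior estimates it suffices to bound the means of $|\varepsilon_j|$, over the parts of the shell $r\le|p|\le4r$ in these cones, by a multiple of $r^{-2}$.

Let $f^0,Q^0$ be $f,Q$ for $t=0$. By \eqref{t0}, $f^0-\log|y|^2=O(|p|^{-2})$. Also
\[
f-f^0=-\frac1\pi\int_{|\tau|>1}\Big(\frac1Q-\frac1{Q^0}+\frac{m^2t^2}{|\tau|^{2n}Q}\Big)\,d^2\tau .
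\]
For $j=2,3$, the mean of $|p-q|^{-j}$ over the shell is $\lesssim(r+|q|)^{-j}$. Since $|\gamma(\tau)-(\tau,0)|\le|t|/|\tau|$, the absolute value of the integrand has mean
\[
\lesssim|\tau|^{-1}(r+|\tau|)^{-3}+|\tau|^{-2n}r^{-2}.
\]
The integral of this is $\lesssim r^{-2}$. So $|\varepsilon_1|$ has mean $\lesssim r^{-2}$ on the whole shell. Lastly $\varepsilon_1-\varepsilon_2=\log|1-tx^{-m}/y|^2$. Integrating first in $y$, we see that its absolute value has mean $\lesssim r^{-n}$ on the part where $|y|<4|x|$.
\end{proof}

\section{The scalar-flat K\"ahler metrics}\label{s:met}
\subsection{The metric on the two charts}
We map the auxiliary space to the first chart of $M_t$ by
\begin{equation}\label{Psi}
\Psi:\CC^2\setminus C_+\to\CC^2,\qquad (z,w)=\Psi(p)=e^{-f(p)/2}\cdot p .
\end{equation}
This is a $\U(1)$-equivariant diffeomorphism. Indeed, $\Psi(p)=q$ means that $p=e^s\cdot q$ and $2s-f(e^s\cdot q)=0$. The left side of this equation has derivative $2\varphi\ge2$ in $s$. It is defined for all $s\in\RR$ unless $q\in\gamma(\CC^*)$. In that case it is defined until $e^s\cdot q$ reaches $\Gamma$, where it tends to $+\infty$. So there is a unique solution, and it is smooth in $(q,t)$.

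We use $\Psi$ to regard invariant functions of $p$ as functions of $(z,w)$. Note that $\zeta=z^mw$.

\begin{proposition}\label{sfk}
The form $\frac i2\partial\bar\partial P$, computed in the coordinates $(z,w)$, extends to the K\"ahler form of a $\U(1)$-invariant scalar-flat metric $g_t$ on $M_t$, which is smooth in $t$.
\end{proposition}
\begin{proof}
We first work on $x\ne0$. The calculation there is LeBrun's ansatz \cite{LB91}, expressed by a Legendre transform as in \cite{HKLR}. Invariant functions are functions of $(\zeta,\mu)$, and $D=\kappa\,\partial_\mu$ on them. Put $V=|x|^{2-2m}$. In the flat metric, $\partial\mu$ and $d\zeta$ are orthogonal, with squared lengths $\kappa$ and $\kappa/V$. Also $\Delta\mu=1-m=\kappa V_\mu/V$. So for invariant $F$,
\begin{equation}\label{lap}
\Delta F=\frac\kappa V\big(F_{\zeta\bar\zeta}+(VF_\mu)_\mu\big).
\end{equation}
Let $\ell=\log|z|^2=\log|x|^2-f$, $W=\ell_\mu$ and $\Phi=\mu\ell-P$. Proposition \ref{ident} gives $\Delta\ell=0$, $W=\varphi/\kappa>0$, $\Phi_\mu=\ell$ and
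\[
\Delta\Phi=(1-m)\ell+2D\ell-\Delta P=(1-m)\ell .
\]
Comparing with \eqref{lap}, we obtain $\Phi_{\zeta\bar\zeta}=-VW$.

Now let $\partial,\bar\partial$ refer to the holomorphic coordinates $(\log z,\zeta)$ of $M_t$, while subscripts still denote derivatives in $(\zeta,\mu)$. From $dP=\mu\,d\ell-\Phi_\zeta d\zeta-\Phi_{\bar\zeta}d\bar\zeta$ we get $\bar\partial P=\mu\,d\log\bar z-\Phi_{\bar\zeta}d\bar\zeta$. Hence
\[
\partial\bar\partial P=W\,\partial\mu\wedge\bar\partial\mu+VW\,d\zeta\wedge d\bar\zeta,
\qquad W\partial\mu=d\log z-\ell_\zeta\,d\zeta .
\]
This defines a K\"ahler metric, whose determinant in the coordinates $(\log z,\zeta)$ is $V$. Its scalar curvature is therefore a constant multiple of the Laplacian of $\log|x|^2$. The volume form is a constant times $VW\,d\mu\,d^2\zeta\,d\arg z$, so the Dirichlet integrand of a real invariant $F$ is a constant times $(VF_\mu^2+|F_\zeta|^2)\,d\mu\,d^2\zeta\,d\arg z$. By \eqref{lap}, this metric has the same invariant harmonic functions as the flat one. Since $\Delta\log|x|^2=0$, it is scalar-flat.

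We have $d\log z\wedge d\zeta=z^{m-1}dz\wedge dw=du\wedge dv$. So the determinant is $e^{(1-m)f}$ in the coordinates $(z,w)$, and $|x|^{2-2m}$ in the coordinates $(u,v)$. By continuity the form is positive and scalar-flat on the whole first chart. On the second chart, $P+\mu_0\log|v|^2=H-\mu_0\log|x|^2$ is a potential where $v\ne0$. The same continuity argument will finish the proof, once we know that $H$ and $\log|x|^2$ extend smoothly across $v=0$.

For $v\neq0$, the point $\Psi(p)$ lies in the $\U(1)$-orbit of $(u,v)$ exactly when
\begin{equation}\label{over}
x^my=uv+t,\qquad e^{f(p)}=|xv|^2 .
\end{equation}
If $u\ne0$, then $p=e^s\cdot(u,(uv+t)u^{-m})$ satisfies \eqref{over} provided that $2s+f_-(p)=0$. For $v=0$ we have $p=\gamma(e^su)$. On the range $e^s|u|>1$, the function $2s+f_-(p)$ increases from $-\infty$ with derivative $2\varphi\ge2$, by Propositions \ref{ident} and \ref{circle}. So it has a simple zero, which extends to a smooth solution $s(u,v)$ near $(u,0)$. The corresponding $p$ has $|x|>1$, where $H$ and $\log|x|^2$ are smooth.

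There remains the point $u=v=0$. In the notation of Proposition \ref{circle}, put
\[
(u,v)=(aU/E,\;bE),\qquad E=|U|^{1/2}e^{h/2}/|x| .
\]
This is a local diffeomorphism at $(a,b)=0$. By (i) and (ii) of that proposition, $p(a,b)$ satisfies \eqref{over}. By (iii) and $x(0,0)=1$, both $H$ and $\log|x|^2$ are smooth in $(a,b)$, hence in $(u,v)$.
\end{proof}

\subsection{The ALE property}
The complement of the zero section in $\ms O(-n)$ is $(\CC^2\setminus0)/\ZZ_n$, with $\ZZ_n$ acting by scalars. The coordinates $\xi=(\xi_1,\xi_2)$ on the cover are given by $z=\xi_1/\xi_2$, $w_0=\xi_2^n$, $u_0=\xi_1^n$. Put $r=|\xi|$, and transfer $g_t$ to $\ms O(-n)$ by \eqref{diffeo}.

\begin{proposition}\label{ale}
In the coordinates $\sqrt n\,\xi$ we have $g_t=g_{\rm Euc}+O(r^{-2})$.
\end{proposition}
\begin{proof}
We cover the end by two cones. On the first, $|\xi_1|<2|\xi_2|$, formula \eqref{diffeo} gives $w=\xi_2^n+O(1)$, and we put
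\[
\eta=(w/\xi_2^n)^{1/n}\xi,\qquad \tilde\eta=\eta .
\]
On the second, $|\xi_2|<2|\xi_1|$, we have $u=\xi_1^n+O(1)$, and we put
\[
\eta=(u/\xi_1^n)^{1/n}\xi,\qquad \tilde\eta=(\eta_1,\eta_2+t\eta_1^{-m}).
\]
In both cases $\eta=\xi+O(r^{1-n})$ is a system of $J_t$-holomorphic coordinates, and $(z,w)=\eta_2^{-1}\cdot\tilde\eta$ where $\eta_2\neq0$.

On the $j$-th cone put $p=e^s\cdot\tilde\eta$. By Lemma \ref{infty}, for large $r$ the equation $2ns=\varepsilon_j(p)$ has a unique small solution $s$, and implicit differentiation gives $s=O(r^{-2})$. For this $s$,
\[
f(p)=\log|\eta_2|^2-2ms+\varepsilon_j(p)=\log|\eta_2|^2+2s .
\]
So $\Psi(p)=|\eta_2|^{-1}\cdot\tilde\eta$ lies in the $\U(1)$-orbit of $(z,w)$, and $H(p)-2\mu_0s$ is a potential of $g_t$. By continuity the latter also holds on $\eta_2=0$. Since $|p|^2=|\eta|^2+O(1)$, Lemma \ref{infty} shows that this potential is
\[
n|\eta|^2+(2-n)\mu_0\log|\eta|^2+O(1).
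\]
Its complex Hessian is $n$ times the identity, plus $O(r^{-2})$.
\end{proof}

\subsection{Comparison with LeBrun's metric}
We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{sfk} and \ref{ale}, $(J_t,g_t)$ is a smooth family of $\U(1)$-invariant ALE scalar-flat K\"ahler structures. In particular each $g_t$ is ASD.

For (i), let $t=0$. The complex structure $J_0$ is standard by construction. From \eqref{t0} and \eqref{Psi} we get $1+|z|^2=Te^{-f}$ and $|w|^2=(1-1/T)e^{nf}$, so
\[
r^{2n}=|w|^2(1+|z|^2)^n=T^m(T-1).
\]
Put $\vartheta=\log r^2$. Then $f=\log T-\vartheta+\log|\xi_2|^2$. Up to a pluriharmonic function, $P$ therefore equals $G=nT-m\log T+\vartheta$, which is a function of $\vartheta$ alone. Such a potential gives the metric
\[
G'(\sigma_1^2+\sigma_2^2)+G''\big(\tfrac14d\vartheta^2+\sigma_3^2\big).
\]
Using $dT/d\vartheta=nT(T-1)/(nT-m)$, we find $G'=nT-m$. Call this $R^2$. Then $G''=(R^2-1)(R^2+m)/R^2$ and $d\vartheta=2R\,dR/G''$. This is \eqref{gLB}.

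For (ii), let $t\ne0$. In view of Lemma \ref{affine}, only the statement on conformal classes remains. Suppose that a diffeomorphism carries $(J_t,g_t)$ to $(J,\psi^2g_0)$ with $\psi>0$. Both metrics are scalar-flat, so $\psi$ is $g_0$-harmonic. By the minimum principle, the minimum of $\psi-\inf\psi$ on the sphere of radius $r$ in the end tends to $0$. By Harnack's inequality so does the maximum. Hence $\psi$ is constant, and $J$ is parallel for $g_0$.

The metric $g_0$ is not Ricci-flat, since $c_1$ has degree $2-n\neq0$ on the zero section. So it is not hyperk\"ahler. If $J$ and $J_0$ induce the same orientation, it follows that $J=\pm J_0$. If they induce opposite orientations, the parallel involution $JJ_0$ splits $g_0$ locally into a product of two surfaces. Their curvatures add up to zero and so are constant. They then vanish by the ALE property, and $g_0$ is flat, which is false. Thus $J=\pm J_0$. But then the zero section is a compact $J$-complex curve, which is impossible in an affine surface.
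\end{proof}

\end{document}
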